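# Webs under tension: a torque criterion for arbitrary planar terminals, and the exact set of load cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milton characterized by torque inequalities the loads that a wire web can support at the vertices of a convex polygon. We extend his criterion to every non-collinear planar set of terminals. With $n$ terminals on the boundary of the convex hull and a fixed number $p$ inside, $\Theta(n^{2p+2})$ inequalities suffice and can be necessary. We also solve the planar existence problem in an arbitrary polygonal domain. In every dimension $d\ge2$ we determine exactly which sets of loads are the set supported by a single web; this was previously known only up to approximation. Finally, we show that planar projections do not decide the three-dimensional problem.

## 1. Setting and previous results

Fix a finite set $X\subset\mathbb R^d$ of *terminals*, $d\ge2$. A *load* is a family $F=(f_x)_{x\in X}$ of vectors, with support $S(F)=\{x:f_x\ne0\}$. It is *balanced* if its total force and torque vanish.

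A *framework* is a finite graph whose vertices are placed in $\mathbb R^d$. Vertices that are not terminals are *junctions*. A *stress* assigns a real number $\omega_{vw}$ to each edge. It *resolves* $F$ if the resultant $\sum_w\omega_{vw}(v-w)$ equals $f_v$ at each terminal $v$ and vanishes at each junction.

A *web* is a finite union of segments. We regard it as a framework with vertices at all terminals, endpoints and meeting points, so wires that touch are joined. A web $W$ *supports* $F$ if a nonnegative stress resolves $F$. Let $C(W)$ be the cone of loads it supports. The web is *uniloadable* if $C(W)$ is a ray.

Let $F^{xy}$ be the load with force $x-y$ at $x$, force $y-x$ at $y$, and no other forces. Let $K(X)$ be the cone generated by all the $F^{xy}$.

The best previous results that I know are the following.

* **Milton [M]** gave necessary and sufficient torque inequalities when $X$ is the vertex set of a convex polygon. For one interior terminal he gave an algorithm and left explicit inequalities open. He also asked which sets have the form $C(W)$. His Theorem 2 addresses this for convex polygons, by an approximation argument.
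* **Bouchitté, Mattei, Milton and Seppecher [BMMS]** proved that some web supports $F$ if and only if $F\in K(X)$. They built uniloadable webs, with junctions of degree three in the plane and four in space, apart from exceptional loads that must first be perturbed. They showed that every convex subcone of $K(X)$ is a *limit* of cones $C(W)$.
* **Rote, Santos and Streinu [RSS]** described the extreme rays of the dual cone of $K(X)$ by pseudo-triangulation mechanisms, for planar $X$ *in general position*. Rote and Schulz [RS] applied that theory to resolving loads.
* **Amendola, Mattei, Milton and Seppecher [AMMS]** reduced the planar existence problem with obstacles to a linear program, when the terminals are the vertices of a convex polygon.

## 2. New results

### 2.1 The torque criterion

Let $X\subset\mathbb R^2$ be non-collinear. Put $\Delta=\operatorname{conv}X$, $B=X\cap\partial\Delta$, $I=X\setminus B$, $n=|B|$ and $p=|I|$. The torque of $f_x$ about $z$ is the affine function
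$$\tau_x(z)=\det(x-z,f_x).$$
Balance means $\sum_x\tau_x\equiv0$.

**Cuts.** From each terminal $x$ draw a ray $\rho_x$ containing no other terminal. If $x\in B$, require $\rho_x\cap\Delta=\{x\}$. Let $\hat x$ be the point where $\rho_x$ leaves $\Delta$. Fix $o\in\partial\Delta$ different from every $\hat x$. For $q\in\partial\Delta\setminus\{o\}$ set
$$\ell_q=\sum\{\tau_x:\hat x\text{ lies on the clockwise arc from }q\text{ to }o\}.$$

Suppose the open segment from $s$ to $z$ lies in $\Delta$ and contains no terminal. Put $\chi_x=1$ if it crosses $\rho_x$ clockwise about $x$, $\chi_x=-1$ if it crosses anticlockwise, and $\chi_x=0$ otherwise. Define
$$\mu(s,z)=\sum_{x\in I}\chi_x\tau_x(z).$$

A *boundary edge* joins consecutive points of $B$. Inside each boundary edge $e$ fix a point $q_e$, different from $o$ and from every $\hat x$, that lies on no line through two terminals except the line of $e$.

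**Forks.** A *fork* at $y\in I$ is a triple $(a,c,b)$ of other terminals such that:

* the open segments $ya,yc,yb$, called its *legs*, contain no terminal;
* the anticlockwise angles at $y$ from $a$ to $c$ and from $c$ to $b$ lie in $(0,\pi)$ and have sum at least $\pi$.

There is then a unique convex combination $y=\alpha_aa+\alpha_cc+\alpha_bb$, and $\alpha_a,\alpha_b>0$. Put $\varepsilon_z=1$ if one meets $\rho_y$ when turning anticlockwise from $a$ to $z$, and $\varepsilon_z=0$ otherwise. In particular $\varepsilon_a=0$. The *moment* of the fork is
$$m=\sum_{z\in\{a,c,b\}}\alpha_z\bigl(\mu(y,z)-\varepsilon_z\tau_y(z)\bigr).$$

A *height* is a function $h:X\to\mathbb R$ with $h(z)=\ell_z(z)$ for $z\in B$. A *selection* $\sigma$ chooses one fork at each $y\in I$. Let $h^\sigma$ be the height that solves
$$h(y)=m+\sum_z\alpha_zh(z)\qquad(y\in I)\tag{1}$$
for the selected forks. Section 5 shows that this $p\times p$ system is nonsingular. Its matrix does not depend on $F$, so $h^\sigma$ is linear in $F$.

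Consider the following conditions.

* **(T0)** $f_x\cdot\nu\ge0$ at each $x\in B$ that is not a corner of $\Delta$, where $\nu$ is the outer normal.
* **(T1)** $h(z)+\mu(q_e,z)\ge\ell_{q_e}(z)$ for each boundary edge $e$ and each terminal $z$ off the line of $e$.
* **(T2)** $h(y)\le m+\sum_z\alpha_zh(z)$ for each fork at each $y\in I$.

**Theorem 1.** For a balanced load $F$ the following are equivalent.

(a) Some web supports $F$.

(b) (T0) holds, and some height satisfies (T1) and (T2).

(c) (T0) holds, and $h^\sigma$ satisfies (T1) for every selection $\sigma$.

Condition (b) has only $p$ unknowns, against $\binom{n+p}{2}$ for the pairwise web of [BMMS]. Condition (c) has none.

For $z\in B$, (T1) is a *chord inequality*: the total torque about $z$ of the forces to the right of the chord from $q_e$ to $z$ is nonnegative. Indeed, by balance $\ell_z(z)-\ell_{q_e}(z)$ counts the terminals $x$ with $\hat x$ on the right, and $\mu$ corrects for the cuts that cross the chord. For the vertices of a convex polygon these are exactly Milton's inequalities.

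For one interior terminal we obtain the inequalities that Milton left open.

**Corollary.** Let $I=\{y\}$, number $B$ clockwise as $x_1,\dots,x_n$, and put $M_j=\sum_{k=j}^n\tau_{x_k}$. A balanced load is supported if and only if (T0) and the chord inequalities hold, and
$$\sum_{t\in\{i,j,k\}}\alpha_tM_t(x_t)\ \ge\ \max_rM_r(y)+\max\{0,\ \alpha_k\tau_y(x_k),\ -\alpha_i\tau_y(x_i)\}$$
for every convex combination $y=\alpha_ix_i+\alpha_jx_j+\alpha_kx_k$ with $i<j<k$.

In general position, the facets among the inequalities in (c) necessarily agree with those of [RSS]. Theorem 1 adds the torque formulas, the reduction to $p$ unknowns, and the removal of general position. It also yields the sharp count.

**Theorem 2.** Fix $p\ge0$. As $n\to\infty$, the maximum number of facets of $K(X)$ is $\Theta(n^{2p+2})$. The list in Theorem 1(c) always has $O(n^{2p+2})$ distinct inequalities.

### 2.2 Obstacles

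Let $\Omega\supset X$ be a finite union of closed nondegenerate triangles in the plane. It may be nonconvex and have holes. A *corner* is a boundary point near which $\Omega$ does not coincide with a half-plane. Let $V$ consist of $X$ and the corners.

**Theorem 3.** If a web in $\Omega$ supports $F$, then so do the edges of some triangulation of $\Omega$ with vertex set $V$.

Thus the segments in $\Omega$ between points of $V$ carry every load that any web in $\Omega$ can carry. This gives an exact linear program with at most $\binom{|V|}2$ unknowns, without the convex-position hypothesis of [AMMS].

### 2.3 Exact load cones in every dimension

Call $F$ *strict* if $S(F)$ is non-collinear and
$$F=\sum_{\{x,y\}\subset S(F)}\lambda_{xy}F^{xy}\quad\text{with all }\lambda_{xy}>0.$$
The displayed condition says that $F$ lies in the relative interior of $K(S(F))$. For a set $C$ of loads, let $W_C$ be the union of the segments $[x,y]$ with $F^{xy}\in C$.

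**Theorem 4.** Let $X\subset\mathbb R^d$ be any finite set. A set $C$ of loads equals $C(W)$ for some web $W$ if and only if:

(i) $C$ is a convex cone generated by finitely many loads, each strict or of the form $F^{xy}$; and

(ii) $C(W_C)\subset C$.

One can take $W$ to be the union of $W_C$ and one framework for each strict generator $F$. That framework has fewer than $24d\,|S(F)|$ junctions, all of degree three. Any further vertices created by taking the union are crossings of exactly two wires.

In particular, **a nonzero load has a uniloadable web if and only if it is strict, or is a positive multiple of some $F^{xy}$ with no terminal between $x$ and $y$.**

Both conditions matter. For a triangle $xyz$, the load $F^{xy}+F^{yz}$ is not strict, so no web supports only its multiples. Theorem 2 of [M] therefore holds only in an approximate sense, and Theorem 4 is its exact replacement. The cone generated by the three long diagonals of a regular hexagon satisfies (i) but not (ii).

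### 2.4 Projections

Milton [M, §6] left open whether spatial webs obey constraints beyond those coming from their planar projections. They do.

**Theorem 5.** There is a balanced load on nine points in convex position in $\mathbb R^3$ that no web supports, although each of its orthogonal projections onto a plane is supported by a planar web.

**Borrowed ideas.** The proofs use the classical star–mesh transformation, Maxwell–Cremona lifting, Lawson flips, Tutte's equilibrium placement and Howard's policy improvement. System (1) adapts the height equations for locally convex surfaces in [AABK]. Superposing webs and opening a junction into a loop come from [M]. Theorem 5 uses the Bolker–Roth flex [BR].

## 3. Two elementary lemmas

**Lemma 6.** If a nonnegative stress on a web resolves $F$, the stressed wires lie in $\operatorname{conv}S(F)$.

*Proof.* At an extreme point of the convex hull of the stressed wires, the incident stressed wires point into an open half-space. The resultant there is nonzero. ∎

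**Lemma 7 (star–mesh).** Suppose a vertex $v$ has zero resultant and positive incident stresses, with sum $s$. Delete $v$, and add the stress $\omega_{va}\omega_{vb}/s$ to each pair $ab$ of its neighbours. All other resultants are unchanged.

*Proof.* Since $v=\sum_b\omega_{vb}b/s$, we have $\sum_b\omega_{va}\omega_{vb}(a-b)/s=\omega_{va}(a-v)$. ∎

Eliminating all junctions recovers the result of [BMMS] that the supported loads form $K(X)$.

## 4. Proof of Theorem 3

Triangulate $\Omega$ so that the web is a union of edges and all points of $V$ are vertices. Give the new edges zero stress. It suffices to remove one vertex $v\notin V$ while keeping a nonnegative stress that resolves $F$.

**Case 1: the stressed edges at $v$ lie in a closed half-plane whose boundary passes through $v$.** This always holds if $v\in\partial\Omega$. By equilibrium, either no edge at $v$ is stressed, or two opposite edges carry equal tension and the others carry none. In the second case merge those two edges. Delete $v$ and retriangulate its star on the remaining vertices, keeping the merged edge.

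**Case 2: $v$ is any interior vertex.** Take $v=0$, with neighbours $w_1,\dots,w_k$ in anticlockwise order, and put $D_i=\det(w_i,w_{i+1})>0$. Define
$$\eta_{w_iw_{i+1}}=\frac1{D_i},\qquad \eta_{vw_i}=-\frac{\det(w_i-w_{i-1},\,w_{i+1}-w_i)}{D_{i-1}D_i}.$$
The identity $D_iw_{i-1}+D_{i-1}w_{i+1}=\det(w_{i-1},w_{i+1})w_i$ shows that $\eta$ has zero resultant at every $w_i$. Resultants sum to zero, so the same holds at $v$.

The stress $\eta$ is negative exactly on the edges from $v$ to the strictly convex corners of the polygon $w_1\cdots w_k$, and such corners exist. Add the largest multiple of $\eta$ that keeps the stress nonnegative. Then one such edge $vw_i$ has zero stress.

If the quadrilateral $vw_{i-1}w_iw_{i+1}$ has angle at least $\pi$ at $v$, Case 1 applies. Otherwise it is strictly convex. Replace $vw_i$ by the unstressed edge $w_{i-1}w_{i+1}$ and repeat. Each repetition lowers the degree of $v$, and at degree three the angle exceeds $\pi$. So we reach Case 1. ∎

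## 5. Proof of Theorem 1

### 5.1 Heights and stresses

Put $L_{ab}(z)=\det(b-a,z-a)$, which is positive to the left of $a\to b$. Let $T$ be a triangulation of $\Delta$ with vertex set $X$. Its edges and the cuts divide the plane into cells. No cut overlaps an edge or another cut.

A *lift* of a stress $\omega$ on $T$ assigns an affine function to each cell, so that:

* crossing the edge $a\to b$ from right to left adds $\omega_{ab}L_{ab}$;
* crossing $\rho_x$ anticlockwise about $x$ adds $\tau_x$;
* the function just outside $\Delta$ at $o$ is zero.

The function just outside $\Delta$ at a point $q$ on no cut is then $\ell_q$.

**Lemma 8.** Taking the values of the lift at the terminals gives a bijection from the real stresses on $T$ that resolve $F$ to the heights.

*Proof.* The sum of the jumps around a terminal $x$ is
$$\tau_x(z)+\sum_a\omega_{xa}L_{xa}(z)=\det\Bigl(x-z,\ f_x-\sum_a\omega_{xa}(x-a)\Bigr).\tag{2}$$
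Around any other point the jumps cancel in pairs. The plane is simply connected, so a stress resolving $F$ has a unique lift. All jumps around $x$ vanish at $x$. Hence the lift has a well-defined value $h(x)$, which equals $\ell_x(x)$ on $B$.

Conversely, let $h$ be a height. Outside $\Delta$ the cut rule is consistent by balance, and it determines the lift there. In each triangle it determines the lift up to one affine function, which the three vertex heights fix.

The difference across an edge $ab$ is a single affine function, since a cut crossing $ab$ changes both sides equally. This difference vanishes at $a$ and $b$, so it equals $\omega_{ab}L_{ab}$ for a unique $\omega_{ab}$. By (2), $\omega$ resolves $F$. ∎

The *slack* of an inequality is its nominally larger side minus its nominally smaller side.

**Lemma 9.** Let $\omega$ and $h$ correspond under Lemma 8.

1. If $\omega\ge0$, then $h$ satisfies (T1) and (T2).
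2. If $e$ and $z$ span a triangle of $T$, the slack in (T1) is a positive multiple of $\omega_e$.
3. If $(a,c,b)$ is a fork at $y$ and $yac$, $ycb$ are triangles of $T$, the slack in (T2) is a positive multiple of $\omega_{yc}$.

*Proof.* Follow a segment from $s$ to a terminal $z$, of the kind occurring in (T1) or in a fork. If it runs along an edge, follow one side of that edge. Let $A$ be the function of the starting cell. The jump rules give
$$h(z)+\mu(s,z)=A(z)+\sum_{uv\text{ crossed}}\omega_{uv}|L_{uv}(z)|.\tag{3}$$
For $s=q_e$ we have $A(z)=\ell_{q_e}(z)+\omega_e|L_e(z)|$. This proves part 2, and (T1) when $\omega\ge0$.

For a fork at $y$, let $A_z$ be the function of the starting cell of the leg $yz$, minus $\varepsilon_z\tau_y$. The subtraction cancels the jump across $\rho_y$. So $A_b-A_c$ is a sum of terms $\omega_{yw}L_{yw}$ over edges in the sector from $c$ to $b$. This sector has angle less than $\pi$, so each $L_{yw}(b)\ge0$.

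If $\omega\ge0$, it follows that $A_b(b)\ge A_c(b)$, and symmetrically $A_a(a)\ge A_c(a)$. By (3),
$$m+\sum\alpha_zh(z)\ \ge\ \sum\alpha_zA_z(z)\ \ge\ \sum\alpha_zA_c(z)=A_c(y)=h(y).$$
This is (T2).

In part 3 the legs cross no edges, and we may choose starting cells with $A_a=A_c$ and $A_b=A_c+\omega_{yc}L_{yc}$. The slack is then $\alpha_bL_{yc}(b)\,\omega_{yc}$. ∎

### 5.2 (a) is equivalent to (b)

Assume (a). By Lemma 6 and Theorem 3, a nonnegative stress on some $T$ resolves $F$. Condition (T0) follows from equilibrium, and Lemma 9 gives (T1) and (T2).

Assume (b), with height $h$. By Lemma 8, each triangulation carries a lift with height $h$ and a real stress resolving $F$. Choose $T$ to minimize the integral of the lift over $\Delta$. Boundary edges have nonnegative stress by Lemma 9(2). Suppose an interior edge has negative stress, and consider the quadrilateral formed by its two triangles.

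First suppose the quadrilateral is strictly convex. Every cut that enters it crosses it completely. So there is a piecewise affine function $g$ on it with exactly the cut jumps, and $g$ has well-defined values at the four vertices. For either diagonal, the lift minus $g$ is the continuous piecewise affine interpolant of the same four values. Negative stress makes the present interpolant concave and not affine. The other diagonal gives the convex interpolant, which is strictly smaller inside. Flipping changes nothing elsewhere, so this contradicts minimality.

Otherwise the edge is $yc$, and the angle at $y$ is at least $\pi$. If $y\in I$, the two triangles form a fork, and Lemma 9(3) contradicts (T2). If $y\in B$, the angle is exactly $\pi$ and $yc$ is the only interior edge at $y$. Then $f_y\cdot\nu=\omega_{yc}(y-c)\cdot\nu<0$, contradicting (T0).

So the stress is nonnegative, and (a) holds.

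### 5.3 (b) is equivalent to (c)

For a selection $\sigma$, let $Q$ be the $I\times I$ matrix of the weights in (1). From every $y\in I$, a chain of positive weights leads to $B$. Otherwise every point reachable from $y$ would be a convex combination of other reachable points, which fails for an extreme point of that set. Hence the substochastic matrix $Q$ has spectral radius less than one, and
$$(\mathrm{Id}-Q)^{-1}=\sum_{k\ge0}Q^k\ \ge0\quad\text{entrywise}.\tag{4}$$
So $h^\sigma$ is well defined, and every height satisfying (T2) is at most $h^\sigma$. Increasing a height preserves (T1). Thus (b) implies (c).

Conversely, choose $\sigma$ to minimize $\sum_yh^\sigma(y)$. If $h^\sigma$ violated (T2) for some fork, substitute that fork to get a selection $\sigma'$. Applying (4) to $\sigma'$ gives $h^{\sigma'}\le h^\sigma$ and $h^{\sigma'}\ne h^\sigma$, a contradiction. So $h^\sigma$ satisfies (T2), and (c) implies (b). ∎

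### 5.4 Proof of the Corollary

Choose the cut so that $x_n,o,\hat y,x_1$ are in clockwise order. Then $h(x_j)=M_j(x_j)$. Since $\tau_y(y)=0$ and $M_1(y)=0$, condition (T1) at $y$ reads $h(y)\ge\max_rM_r(y)$.

All $\mu(y,x_j)$ vanish. If $y$ is inside the triangle $x_ix_jx_k$, the forks $(x_k,x_j,x_i)$, $(x_j,x_i,x_k)$ and $(x_i,x_k,x_j)$ have moments
$$0,\qquad-\alpha_k\tau_y(x_k),\qquad\alpha_i\tau_y(x_i).$$
Here we used $\sum\alpha_t\tau_y(x_t)=0$. If $y$ lies on a chord $x_rx_s$ with $r<s$, the forks on its two sides have moments $0$ and $-\alpha_s\tau_y(x_s)=\alpha_r\tau_y(x_r)$, in agreement with the same list. Eliminating $h(y)$ from (b) gives the result. ∎

## 6. Proof of Theorem 2

**Upper bound.** Condition (T0) and the chord inequalities number $O(n^2)$. For $z\in I$, the value $h^\sigma(z)$ depends only on the forks at the interior terminals reachable from $z$ along legs. Suppose there are $k\le p$ of these, including $z$. At least $k-1$ of their $3k$ legs end in $I$, so at most $2k+1$ end in $B$. There are therefore $O(n^{2p+1})$ possibilities for these forks, and $n$ choices of $e$.

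**Lower bound.** Distribute the $n$ boundary terminals as evenly as possible among $2p+2$ disjoint short arcs of the unit circle:

* an arc $E$ around $(-1,0)$, and an arc around $(1,0)$;
* $p$ arcs in the open third quadrant, numbered away from $E$;
* their mirror images in the second quadrant.

The interior terminals are $y_j=(j/(p+1),0)$ for $1\le j\le p$.

Choose a boundary edge $e$ with both ends in $E$, a terminal $y_{p+1}$ in the arc around $(1,0)$, and terminals $a_j,b_j$ in the $j$th lower and upper arcs. There are $\Theta(n^{2p+2})$ choices.

If the arcs are short enough, $(a_j,y_{j+1},b_j)$ is a fork at $y_j$ with three positive weights. Call this selection $\sigma$. The triangles $y_ja_jy_{j+1}$, $y_jy_{j+1}b_j$ and $\operatorname{conv}(e\cup\{y_1\})$ do not overlap and contain no other terminals. Extend them to a triangulation $T$.

Let $J(F)$ be the slack of (T1) for $h^\sigma$, $e$ and $y_1$. By Theorem 1, $J\ge0$ on $K(X)$.

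*$J$ defines a facet.* Delete the $p$ edges $y_jy_{j+1}$ from $T$. This leaves $2(n+p)-3$ edges, which is the dimension of the space of balanced loads. By Lemma 9(3), any stress on the remaining edges has height $h^\sigma$. If its load is zero, its height is zero, and the stress vanishes by Lemma 8. So the loads $F^g$ of the remaining edges $g$ form a basis. By Lemma 9(2), $J$ is positive on $F^e$ and vanishes on the other basis elements. Hence $J$ defines a facet.

*Different choices give different facets.* For a load with support in $B$, all $\mu$ and $m$ vanish. Then (1) gives $h^\sigma(y_1)=\sum_zP(z)\ell_z(z)$, where $P$ is a probability vector with barycentre $y_1$ and support exactly $\{a_1,b_1,\dots,a_p,b_p,y_{p+1}\}$. Therefore
$$J(F)=\sum_zP(z)\bigl(\ell_z(z)-\ell_{q_e}(z)\bigr).$$
Take $F=F^{uv}$ with $u,v\in B$. The bracket is positive if $z\notin\{u,v\}$ and exactly one of $u,v$ lies on the clockwise arc from $z$ to $q_e$. Otherwise it is zero.

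It follows that $e$ is the only boundary edge $g$ with $J(F^g)>0$. Also, if $w\in B\setminus E$ has boundary neighbours $u,v$, then $J(F^{uv})>0$ if and only if $P(w)>0$. So the facet determines all the choices. ∎

## 7. Proof of Theorem 4

### 7.1 Necessity

The cone $C(W)$ is a linear image of a polyhedral cone. It is pointed, because $\sum f_x\cdot x=\sum\omega_{vw}|v-w|^2>0$ for every nonzero nonnegative stress. So it is generated by its finitely many extreme rays.

Let $F$ span one of these rays, and resolve $F$ by a nonnegative stress with minimal support. Suppose the stressed edges split into two nonempty classes with no common junction. Each class would carry a nonzero load in $C(W)$. By extremality that load would be a multiple of $F$, contradicting minimality. So the stressed edges are connected through junctions.

If $S(F)$ is collinear, Lemma 6 shows that these edges form one segment between consecutive terminals. Then $F$ is a multiple of some $F^{xy}$.

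Otherwise, eliminate all junctions by Lemma 7. Any two terminals touched by stressed edges were joined by a path through junctions, so we obtain a positive stress on the complete graph on those terminals. Now eliminate those with zero force. This shows that $F$ is strict, and proves (i).

If $F^{xy}\in C(W)$, the stressed wires lie in $[x,y]$ by Lemma 6, and they cover it by equilibrium. So $W_C\subset W$, which gives (ii).

### 7.2 A trivalent framework for a strict load

The idea is to tie the wires of a pairwise web together with weak extra wires, and then to restore the exact load by the implicit function theorem.

**Lemma 10.** A strict load $F$ is resolved by a positive stress on a framework with fewer than $8d|S(F)|$ junctions, such that:

1. each junction has three edges, which are nonzero and pairwise nonparallel;
2. the junctions induce a connected graph, and every edge has a junction as an endpoint;
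3. each junction has at most one terminal neighbour;
4. no junction lies on a line through two terminals.

Crossings and overlaps are allowed here and are not treated as joints.

*Proof.* Put $S=S(F)$, $H=\operatorname{span}K(S)$ and $D=\dim H\le d|S|$. Choose a basis of $H$ among the $F^{xy}$ with $x,y\in S$. Since $F$ is strict, subtracting a small positive multiple of the sum of this basis leaves a load in $K(S)$. Carathéodory's theorem then gives
$$F=\sum_{e\in E}\lambda_e^0F^e,\qquad\lambda_e^0>0,\quad|E|\le2D,$$
where the loads $F^e$, $e\in E$, span $H$.

The segments in $E$ do not all lie on one line. So the graph on $E$ that joins segments lying on different lines is connected. Take a spanning tree of it. For each tree edge $\{e,e'\}$ add two *couplers*, each joining a new junction inside $e$ to a new junction inside $e'$. Choose the junctions distinct, and each on no line through two terminals except the line of its own segment.

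There are $4(|E|-1)<8D$ junctions, with at least two on each segment. Properties 2 and 3 hold, and no coupler is parallel to either segment it joins.

Let the junctions on $e=xy$ be $x+s_i(y-x)$, $1\le i\le k$, where $0=s_0<s_1<\dots<s_{k+1}=1$. Give the pieces of $e$ the stresses $\lambda_e/(s_{i+1}-s_i)$. Give coupler $j$ the stress $\delta c_j$, with constants $c_j>0$ chosen below.

Now let the junctions move to equilibrium. This is a linear system for their positions. It is nonsingular at $(\lambda,\delta)=(\lambda^0,0)$, so near that point the positions and the terminal load $\Phi(\lambda,\delta)$ are smooth. At $\delta=0$ the junctions do not move, and $\Phi(\lambda,0)=\sum\lambda_eF^e$. For $\delta\ge0$, Lemma 7 gives $\Phi\in H$.

The derivative $\partial_\lambda\Phi(\lambda^0,0)$ maps onto $H$. Apply the implicit function theorem to the orthogonal projection of $\Phi$ onto $H$. It gives $\lambda(\delta)\to\lambda^0$ with
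$$\Phi(\lambda(\delta),\delta)=F\quad\text{for all small }\delta>0.$$

For small $\delta$, each coupler is still not parallel to the other two edges at its junction. Equilibrium with three positive stresses then makes those two edges nonparallel as well. This is property 1.

For property 4, by continuity it suffices to move each junction off the line of its own segment $e$. Let $r_i$ be the displacement of the $i$th junction perpendicular to $e$, with $r_0=r_{k+1}=0$. Let $n_i$ be the perpendicular component of the vector along its coupler, and write $c_i$ for that coupler's constant. Equilibrium reads
$$\frac{r_i-r_{i-1}}{s_i-s_{i-1}}+\frac{r_i-r_{i+1}}{s_{i+1}-s_i}=\frac{\delta}{\lambda_e}c_in_i.$$
Hence
$$r_i=\frac{\delta}{\lambda_e}\sum_j\min(s_i,s_j)\bigl(1-\max(s_i,s_j)\bigr)c_jn_j.$$
As $\delta\to0$, each $n_j$ tends to a nonzero vector independent of $c$. Different junctions on $e$ belong to different couplers, so the limit of the sum is a nonzero linear function of $c$. Choose $c>0$ outside the kernels of these finitely many functions. Then every $r_i\ne0$ for small $\delta>0$. ∎

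### 7.3 Superposition without extra loads

Assume (i) and (ii), and apply Lemma 10 to the strict generators $F_1,\dots,F_r$. We must prevent the resulting frameworks from exchanging forces where they touch.

By property 4, each edge $g$ between two junctions meets $W_C\cup X$ in a finite set. We can therefore choose a short closed interval inside each such edge, so that all these intervals are pairwise disjoint and avoid $W_C\cup X$.

For $g=vw$, choose $q_{v,g}$ in the open half of its interval nearer $v$, and $q_{w,g}$ in the other open half. For an edge $g$ from a junction $v$ to a terminal $x$, put $q_{v,g}=x$.

Subdivide at these points and eliminate every old junction $v$ by Lemma 7. This replaces $v$ by the triangle on its three points $q_{v,g}$. The triangle is nondegenerate by property 1 and equilibrium. Call the triangle edges *sides*, and the segments $q_{v,g}q_{w,g}$ *stubs*. The number of junctions at most triples.

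Each new junction meets one stub and two nonparallel sides, so equilibrium fixes the ratios of its three stresses. By properties 2 and 3, the new junctions of each framework induce a connected graph, and every edge meets one of them. So the $i$th framework supports exactly the ray $\mathbb R_{\ge0}F_i$.

By *wires* we now mean the sides, the stubs, and the segments of $W_C$ between consecutive terminals. We claim that for almost every choice of the points $q_{v,g}$:

* **(α)** no terminal or new junction lies on a wire unless it is an endpoint of that wire;
* **(β)** no interior point of a side lies on two other wires.

By the choice of intervals, a failure of (α) must involve a side. Every side has a junction endpoint $q$. When $q$ slides in its interval and all other points stay fixed, the line of the side rotates about its other endpoint. It passes through any other fixed point for at most one position of $q$. By Fubini's theorem, (α) holds almost everywhere.

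Given (α), no two wires overlap. If (β) fails, the two other wires cannot have $q$ as an endpoint, since they would then overlap the side. So their intersection point does not depend on $q$, and the same argument applies. This proves the claim.

Let $W$ be the union of all wires. Its vertices are terminals, junctions of $W_C$, the new trivalent junctions, and crossings of exactly two nonparallel wires. At such a crossing, equilibrium forces each wire to keep its tension. Every equilibrium stress on $W$ therefore splits into one on $W_C$ and one on each framework. Thus
$$C(W)=C(W_C)+\sum_i\mathbb R_{\ge0}F_i.$$
This cone contains all the generators in (i), and it is contained in $C$ by (ii). ∎

## 8. Proof of Theorem 5

Let $\Psi(x)=x_1^2-x_2^2-x_3$. Take a set $Y$ of four points $(t,0,t^2)$ and a set $Z$ of five points $(0,t,-t^2)$, with $t\in[1,2]$. They lie on parabolas in two faces of their joint convex hull, so they are in convex position.

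Perturb them slightly within $\{\Psi=0\}$ so that $Y$ and $Z$ each affinely span $\mathbb R^3$, and every polynomial of degree at most two vanishing on $X=Y\cup Z$ is a multiple of $\Psi$. This is possible because such polynomials form a space of dimension ten, and only multiples of $\Psi$ vanish on an open piece of the surface.

For a displacement $u=(u_x)$, call $F^{xy}\cdot u=(u_x-u_y)\cdot(x-y)$ the *strain* of $xy$. Put $u^*=\nabla\Psi$ on $Y$ and $u^*=-\nabla\Psi$ on $Z$. For $a\in Y$ and $b\in Z$, its strain is $2(\Psi(a)-\Psi(b))=0$. Its strains within $Y$ and within $Z$ are positive before the perturbation, and hence after it.

**Claim.** If $u$ has zero strain on all pairs in $Y\times Z$, then $u$ is a multiple of $u^*$ plus an infinitesimal rigid motion.

The array $u_a\cdot(b-a)=u_b\cdot(b-a)$ is affine in each index. Since $Y$ and $Z$ span, it extends to a biaffine function $\beta$ with
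$$\beta(a,z)=u_a\cdot(z-a),\qquad\beta(z,b)=u_b\cdot(b-z).$$
The polynomial $\beta(z,z)$ vanishes on $X$, so it is a multiple of $\Psi$. For $u^*$ it equals $2\Psi$. After subtracting a multiple of $u^*$, we may assume $\beta(z,z)\equiv0$. Then $\beta(w,z)=w^TNz+t\cdot(z-w)$ with $N$ skew, and so $u_x=N^Tx+t$ on $X$. This proves the claim.

Fix distinct $a,a'\in Y$ and put
$$F_\epsilon=\sum_{x\in Y,\,y\in Z}F^{xy}-\epsilon F^{aa'}.$$
This load is balanced. For $\epsilon>0$ it lies outside $K(X)$, because $F_\epsilon\cdot u^*<0$.

Suppose that along a sequence $\epsilon_k\downarrow0$, the projection of $F_{\epsilon_k}$ along some unit vector $v_k$ is not supported. Apply Farkas' lemma in the plane and pull the resulting displacement back to $X$. This gives $u^k$ with nonnegative strains, $u^k_x\perp v_k$, and $F_{\epsilon_k}\cdot u^k<0$. Normalize its strains to have sum one.

Strains determine a displacement up to a rigid motion. After subtracting rigid motions and passing to a subsequence, we may therefore assume $u^k\to u$ and $v_k\to v$. Each function $x\mapsto u^k_x\cdot v_k$ is the restriction of an affine function, so the same is true of $x\mapsto u_x\cdot v$.

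The strains of $u$ are nonnegative with sum one, and $F_0\cdot u\le0$. So they vanish on $Y\times Z$. By the claim, $u$ is a nonzero multiple of $u^*$ plus a rigid motion.

A single affine function therefore equals $\nabla\Psi\cdot v$ on $Y$ and $-\nabla\Psi\cdot v$ on $Z$. Both sets span, so $\nabla\Psi\cdot v\equiv0$. This forces $v=0$, a contradiction. Hence all planar projections of $F_\epsilon$ are supported when $\epsilon>0$ is small. ∎
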